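# A short proof of the existence of fully localised solitary waves for the full-dispersion KP-I equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrnström and Groves proved that the full-dispersion Kadomtsev–Petviashvili equation with Bond number $\beta>1/3$ has a smooth, fully localised solitary wave at every speed slightly below one. We give a short, self-contained proof. It maximises a cubic form over nonnegative Fourier transforms and reduces the theorem to the inequality $\varepsilon^2\log(1/\varepsilon)\ll\varepsilon^{3/2}$. The proof also covers the critical value $\beta=1/3$. Two supplements give a pointwise decay bound and the convergence to KP-I ground states.

## 1. Introduction

The full-dispersion Kadomtsev–Petviashvili equation of Lannes [7] is $u_t+m(D)u_x+2uu_x=0$, where

$$
m(k)=\phi(|k|)\Big(1+\frac{2k_2^2}{k_1^2}\Big)^{1/2},\qquad 
\phi(r)=\Big((1+\beta r^2)\frac{\tanh r}{r}\Big)^{1/2}.
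$$

A fully localised solitary wave of speed $c=1-\varepsilon^2$ is a nonzero real function $u(z)$, $z=(x,y)\in\mathbb R^2$, which tends to zero at infinity and solves

$$
(m(D)-c)u+u^2=0. \tag{1}
$$

This is the Euler–Lagrange equation of

$$
\mathcal I_\varepsilon(u)=\frac12\int (m-c)|\hat u|^2\,dk+\frac13\int u^3\,dz,
$$

where $\hat u$ is the unitary Fourier transform. As in [4], fix $s>3/2$ and let $X$ be the completion of $\partial_x\mathcal S(\mathbb R^2)$ in the norm

$$
|u|_X^2=\int\Big(1+\frac{k_2^2}{k_1^2}+\frac{k_2^4}{k_1^2}+|k|^{2s}\Big)|\hat u|^2\,dk .
$$

Since $C_c^\infty(\{k_1\neq0\})$ is dense in the corresponding weighted space, $X$ consists of all real $u\in L^2$ with $|u|_X<\infty$.

### Known results

The main difficulty is that $m$ grows only like $|k|^{1/2}$ along rays, so the quadratic part of $\mathcal I_\varepsilon$ does not control the cubic part. I know of two existence proofs for $\beta>1/3$, both due to Ehrnström and Groves.

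* The original proof [4] performs a variational Lyapunov–Schmidt reduction to a perturbation of the KP-I functional. It then uses a natural constraint, Ekeland's principle, anisotropic Sobolev embeddings and a non-vanishing lemma.
* The recent proof [5] keeps the reduction and solves the reduced equation by an implicit-function theorem. It relies on the nondegeneracy of KP-I lumps, due to Liu and Wei [9] for the basic lump. It also yields waves near the higher lumps, which we do not consider.

The case $0<\beta<1/3$, which has a different bifurcation mechanism, is treated in [6].

### Results

**Theorem 1.** *Let $\beta\ge 1/3$. For every sufficiently small $\varepsilon>0$ there is a fully localised solitary wave $u_\varepsilon$ of speed $1-\varepsilon^2$ with the following properties.*

*(a) $u_\varepsilon\in H^\infty(\mathbb R^2)$ and $\|u_\varepsilon\|_2+\|u_\varepsilon\|_\infty\le C\varepsilon^{1/2}$.*

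*(b) $\mathcal I_\varepsilon:X\to\mathbb R$ is smooth, and $u_\varepsilon\in X$ is a critical point of it.*

*(c) $u_\varepsilon\notin L^1(\mathbb R^2)$. In particular, $u_\varepsilon$ is not $O(|z|^{-\sigma})$ for any $\sigma>2$.*

For $\beta>1/3$ this contains the main result of [4] (Theorems 1.1 and 1.2 there). The assertion in [4] that the wave has "polynomial decay rate" is drawn from property (c), and no pointwise upper bound is proved there. To cover the stronger reading of that phrase, we also prove an upper bound. Its exponent is optimal by (c).

**Theorem 2.** *These waves satisfy $|u_\varepsilon(z)|\le C_\varepsilon(1+|z|)^{-2}\log(2+|z|)$.*

The paper [4] also shows that its waves converge to KP-I ground states, and the same is true of ours. For $\beta>1/3$ put

$$
L_0(k)=1+\tfrac12(\beta-\tfrac13)k_1^2+k_2^2/k_1^2 .
$$

Let $Y$ be the space of real $\zeta\in L^2$ with $|\zeta|_Y^2=\int L_0|\hat\zeta|^2<\infty$. It embeds continuously in $L^3$ (see [3]), so the KP-I functional $\mathcal T_0(\zeta)=\frac12|\zeta|_Y^2+\frac13\int\zeta^3$ is defined on $Y$. A *ground state* is a minimiser of $\mathcal T_0$ on the set $N_0=\{\zeta\ne0:|\zeta|_Y^2+\int\zeta^3=0\}$.

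**Theorem 3.** *Let $\beta>1/3$ and write $u_\varepsilon(x,y)=\varepsilon^2\zeta_\varepsilon(\varepsilon x,\varepsilon^2y)$. Every sequence $\varepsilon_n\to0$ has a subsequence along which $\zeta_{\varepsilon_n}$ converges to a ground state, in $Y$ and in every Sobolev space $H^\sigma$.*

### What is new

The main contribution is the proof of Theorem 1, given in full in Sections 2 and 3. It uses only basic Fourier analysis, Young's convolution inequality and weak compactness in Hilbert space. It needs no reduction, implicit-function theorem, Ekeland principle or concentration-compactness, and it uses nothing about the KP equation. To my knowledge, the case $\beta=1/3$ and Theorem 2 are also new.

The idea is to work with Fourier transforms $f\ge0$ subject to $\int f\le1$. This constraint controls the cubic term. It produces no Lagrange multiplier, because the direction in which the cubic term increases respects the constraint. Positivity of $f$ pins the peak of the wave at the origin, so the wave cannot escape by translation.

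Several ingredients have antecedents.

* Cones of positive functions were used to construct solitary waves by Benjamin, Bona and Bose [1]. Positivity on the Fourier side is exploited in variational problems by Lenzmann and Sok [8].
* The map $f_n\mapsto g_n$ below is a variant of Petviashvili's iteration (see [11]).
* The principle that an invariant convex constraint does not alter the Euler–Lagrange equation is used for supercritical problems by Moameni [10].
* That a solitary wave inherits the decay of its convolution kernel is the idea of Bona and Li [2].

No result from these papers is used.

**Notation.** We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^2)$ and put $\rho(k)=1+|k|$. "Even" means $f(-k)=f(k)$. Null sets, such as $\{k_1=0\}$, are ignored. Constants in $\lesssim$ are independent of $\varepsilon$, except in Section 4.

## 2. An existence criterion

Let $L:\mathbb R^2\to[1,\infty)$ be even and measurable, and suppose that

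$$
\tau(R):=\sup_{|k|>R}\frac1{L(k)}\longrightarrow0\qquad(R\to\infty).
$$

Let $H$ be the Hilbert space of real even functions with inner product $\langle f,g\rangle=\int Lfg$ and norm $\|\cdot\|$. Define

$$
S=\Big\{f\in H:\ f\ge0,\ \|f\|=1,\ \int f\le1\Big\},
$$

$$
P(f)=\int (f*f)f=\iint f(k)f(k')f(k+k')\,dk\,dk',
$$

and the two numbers

$$
p=\sup_S P,\qquad \kappa=\int_{|k|\le1}\frac{dk}{L}+\tau(1).
$$

**Proposition.** *If $p>\kappa$, then there is a nonzero $f\in H$ with $f\ge0$, $\|f\|\le1$, $\int f\le1$ and*

$$
p\,Lf=f*f .
$$

*Proof.* Every $f\in S$ satisfies $0\le f*f\le\|f\|_2^2\le1$ and $\int f*f\le1$. Hence $p\le1$ and

$$
\int\frac{f*f}{L}\le\kappa,\qquad \int_{|k|>R}\frac{f*f}{L}\le\tau(R)\qquad(f\in S). \tag{2}
$$

Choose $f_n\in S$ with $\kappa<p_n:=P(f_n)\to p$, and put

$$
g_n=\frac{f_n*f_n}{p_nL},\qquad \gamma_n=\|g_n\|^2 .
$$

The function $g_n$ is even and nonnegative. By (2),

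$$
p_n\gamma_n=\int(f_n*f_n)g_n\le\int g_n\le\frac{\kappa}{p_n}\le1. \tag{3}
$$

Also $\langle f_n,g_n\rangle=1$, so $\|g_n-f_n\|^2=\gamma_n-1$. Thus $1\le\gamma_n\le1/\kappa$. Passing to a subsequence, we may assume that $\gamma_n\to\gamma\ge1$ and that $f_n\rightharpoonup f$ in $H$, hence also in $L^2$. The limit satisfies $f\ge0$ and $\|f\|\le1$. Its integral over each ball is at most $1$, so $\int f\le1$.

*Step 1: $\|g_n-f_n\|\to0$.* Fix $t>0$ and let $h=f_n+tg_n$. By (3),

$$
\int h\le1+t=\langle h,f_n\rangle\le\|h\| ,
$$

so $h/\|h\|\in S$. The trilinear form $\int(h_1*h_2)h_3$ is symmetric and nonnegative on nonnegative even functions. Therefore

$$
p\,(1+2t+t^2\gamma_n)^{3/2}=p\|h\|^3\ge P(h)\ge p_n+3t\int(f_n*f_n)g_n=p_n(1+3t\gamma_n).
$$

Letting $n\to\infty$ gives $(1+2t+t^2\gamma)^{3/2}\ge1+3t\gamma$ for all $t>0$. Comparing first-order terms at $t=0$ gives $\gamma\le1$. Hence $\|g_n-f_n\|\to0$, and $g_n\rightharpoonup f$.

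*Step 2: $f\ne0$.* By (3), $\int g_n\ge p_n$. Using (2), we obtain

$$
\int_{|k|\le R}f=\lim_{n\to\infty}\int_{|k|\le R}g_n\ge p-\frac{\tau(R)}{p},
$$

which is positive for large $R$.

*Step 3: the equation.* Let $\psi\in L^1\cap L^2$. The functions $f_n*\psi$ converge to $f*\psi$ pointwise and boundedly, hence in $L^2$ of every ball. They are bounded in $L^2(\mathbb R^2)$, while $\int_{|k|>R}f_n^2\le\tau(R)$ for all $n$. Since $f_n$ is even, it follows that

$$
\int(f_n*f_n)\psi=\int f_n\,(f_n*\psi)\longrightarrow\int f\,(f*\psi)=\int(f*f)\psi. \tag{4}
$$

Now let $n\to\infty$ in $p_n\int g_n\psi=\int(f_n*f_n)\psi/L$, applying (4) to $\psi/L$. This gives $pf=(f*f)/L$. ∎

## 3. Proof of Theorem 1

Let $\beta\ge1/3$ and let $\varepsilon>0$ be small. We apply the Proposition to

$$
L=\varepsilon^{-2}(m-c)=1+\varepsilon^{-2}(m-1).
$$

**The symbol.** The expansion

$$
\Big(1+\frac{r^2}3\Big)\sinh r-r\cosh r=\sum_{n\ge2}\frac{4n(n-1)}{3\,(2n+1)!}\,r^{2n+1}\ge\frac{r^5}{45}
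$$

shows that $\phi(r)^2\ge1+r^4/(45\cosh r)$. Also $\phi(r)^2\le1+\beta r^2$, and $\phi(r)\sim\sqrt{\beta r}$ as $r\to\infty$. Hence

$$
\min(r^4,r^{1/2})\lesssim\phi(r)-1\lesssim r^2. \tag{5}
$$

In polar coordinates $k=r(\cos\theta,\sin\theta)$ we have $m=\phi(r)\sqrt{1+2\tan^2\theta}$, so

$$
m-1\ge(\phi(r)-1)+\big(\sqrt{1+2\tan^2\theta}-1\big)\ge\phi(r)-1+\tfrac12\sin^2\theta. \tag{6}
$$

In particular, $L\ge1$ and $\tau(R)\lesssim\varepsilon^2R^{-1/2}$ for $R\ge1$.

**Upper bound for $\kappa$.** By (5) and (6),

$$
\kappa\lesssim\varepsilon^2+\varepsilon^2\int_0^1\!\!\int_0^{\pi/2}\frac{r\,d\theta\,dr}{\varepsilon^2+r^4+\theta^2}
\lesssim\varepsilon^2+\varepsilon^2\int_0^1\frac{r\,dr}{\sqrt{\varepsilon^2+r^4}}\lesssim\varepsilon^2\log\frac1\varepsilon .
$$

**Lower bound for $p$.** Let

$$
E=\{\varepsilon\le|k_1|\le4\varepsilon,\ |k_2|\le2\varepsilon^2\},\qquad Q=[\varepsilon,2\varepsilon]\times[0,\varepsilon^2].
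$$

On $E$ we have $r\lesssim\varepsilon$ and $|\tan\theta|\le2\varepsilon$, so $1\le L\lesssim1$. Thus $|E|\le\|1_E\|^2\lesssim|E|=24\varepsilon^3$. The function $1_E/\|1_E\|$ has integral at most $|E|^{1/2}\le1$, so it belongs to $S$. Since $E$ contains both $Q$ and $Q+Q$,

$$
p\ge\frac{P(1_E)}{\|1_E\|^3}\ge\frac{|Q|^2}{\|1_E\|^3}\gtrsim\varepsilon^{3/2}.
$$

**Existence.** The two bounds give $p>\kappa$ for all sufficiently small $\varepsilon$. Let $f$ be given by the Proposition, and put $F=\varepsilon^2f/p$ and $G=F*F$. Then $F$ is even, nonnegative and nonzero, and

$$
(m-c)F=G,\qquad \max\big(\|F\|_1,\|F\|_2,\|F\|\big)\le\varepsilon^2/p\lesssim\varepsilon^{1/2}. \tag{7}
$$

Define

$$
u_\varepsilon(z)=-\int F(k)e^{ik\cdot z}\,dk .
$$

This function is real and nonzero, and it tends to zero at infinity by the Riemann–Lebesgue lemma. Since $u_\varepsilon^2=\int Ge^{ik\cdot z}\,dk$, it follows from (7) that $u_\varepsilon$ solves (1) and satisfies the bound in (a).

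**Regularity.** By (5) and (6), $\rho^{1/2}\le C_\varepsilon(m-c)$. Since $\rho(k+k')\le\rho(k)\rho(k')$, for $\sigma\ge0$ we have

$$
\|\rho^{\sigma+1/2}F\|_1\le C_\varepsilon\|\rho^\sigma G\|_1\le C_\varepsilon\|\rho^\sigma F\|_1^2. \tag{8}
$$

By induction, $\rho^\sigma F$ and $\rho^\sigma G$ are integrable for every $\sigma$. Moreover $F$ and $G$ are bounded, because $\varepsilon^2F\le G\le\|F\|_2^2$. Hence

$$
\rho^\sigma mF=\rho^\sigma(cF+G)\in L^2\qquad\text{for every }\sigma.
$$

As $m^2\ge1+k_2^2/k_1^2$, we conclude that $u_\varepsilon\in H^\infty\cap X$. This completes (a).

The weight defining $X$ dominates $m$ up to a constant, because $2m\le\phi^2+1+2k_2^2/k_1^2$. Also $X\hookrightarrow H^s\hookrightarrow L^3$. Thus $\mathcal I_\varepsilon$ is a continuous cubic polynomial on $X$, and so it is smooth. Its derivative at $u_\varepsilon$ vanishes by (1). This proves (b).

**Non-integrability.** The function $G$ is continuous, and $G(0)=\|F\|_2^2>0$. If $u_\varepsilon\in L^1$, then $F$ has a continuous representative, which must equal $G/(m-c)$ wherever $k_1\ne0$. But as $k\to0$ along the line $k_2=\lambda k_1$, this quotient tends to

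$$
\frac{G(0)}{\sqrt{1+2\lambda^2}-c},
$$

which depends on $\lambda$. This contradiction proves (c) and completes the proof of Theorem 1. ∎

## 4. Supplement: proof of Theorem 2

In this section $\varepsilon$ is fixed and constants may depend on it. For $0<|h|\le1/2$, $h\in\mathbb R^2$, write

$$
\delta f=f(\cdot+h)-f,\qquad \eta=|h|\sqrt{\log(1/|h|)}.
$$

For large $|z|$, the choice $h=\pi z/|z|^2$ gives

$$
4|u_\varepsilon(z)|=\Big|\int(\delta^2F)e^{ik\cdot z}\,dk\Big|\le\|\delta^2F\|_1 .
$$

Since $u_\varepsilon$ is bounded, it suffices to prove that $\|\delta^2F\|_1\lesssim\eta^2$.

**Differences of the symbol.** We have $F=wG$, where

$$
w=\frac1{m-c}=\frac{|\cos\theta|}{\phi(r)\sqrt{1+\sin^2\theta}-c|\cos\theta|}.
$$

The denominator is at least $\varepsilon^2\phi(r)$, and $|r\phi'|+|r^2\phi''|\lesssim\phi$. Hence $w$ is continuous on $\mathbb R^2\setminus\{0\}$, and

$$
|\nabla^jw|\lesssim|k|^{-j}\rho^{-1/2}\qquad(k_1\ne0,\ j=0,1,2).
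$$

Split the plane into three regions.

* If $|k|\le4|h|$, then $|\delta w|+|\delta^2w|\lesssim1$.
* If $|k|>4|h|$ and $|k_1|\le2|h|$, then $|\delta w|+|\delta^2w|\lesssim|h||k|^{-1}\rho^{-1/2}$. This region has width $4|h|$, and $|k_2|>2|h|$ in it.
* If $|k|>4|h|$ and $|k_1|>2|h|$, then $|\delta^jw|\lesssim|h|^j|k|^{-j}\rho^{-1/2}$ for $j=1,2$.

Integrating these bounds gives

$$
\|\delta w\|_2\lesssim\eta,\qquad\|\delta^2w\|_1\lesssim\eta^2. \tag{9}
$$

**Differences of $F$.** Choose $\psi\in C_c^\infty$ with $\|w\|_\infty\|F-\psi\|_1\le1/2$. Since $\delta^jG=F*\delta^j\psi+(F-\psi)*\delta^jF$, Young's inequality gives

$$
\|w\|_\infty\|\delta^jG\|_q\le C|h|^j+\tfrac12\|\delta^jF\|_q\qquad(j,q\in\{1,2\}). \tag{10}
$$

All these norms are finite, because $F\in L^1\cap L^2$. The discrete product rule gives

$$
\delta F=(\delta w)G+w(\cdot+h)\,\delta G,
$$

$$
\delta^2F=(\delta^2w)G+2(\delta w)(\cdot+h)\,\delta G+w(\cdot+2h)\,\delta^2G .
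$$

Recall that $G$ is bounded. By (9) and (10), the first identity yields $\|\delta F\|_2\le C\eta+\frac12\|\delta F\|_2$. Thus $\|\delta F\|_2\lesssim\eta$, and $\|\delta G\|_2\lesssim\eta$ by (10). The second identity, with Cauchy–Schwarz for its middle term, now yields $\|\delta^2F\|_1\le C\eta^2+\frac12\|\delta^2F\|_1$. ∎

## 5. Supplement: proof of Theorem 3

Now $\beta>1/3$. Since $\phi(r)=1+\frac12(\beta-\frac13)r^2+O(r^4)$, the lower bound in (5) improves to $\phi(r)-1\gtrsim\min(r^2,r^{1/2})$.

**The amplitude.** Let $a=\|F\|_1=\|u_\varepsilon\|_\infty$, so that $\int G=a^2$. From $\varepsilon^2F\le G$ we get $a\ge\varepsilon^2$. For $0<R\le1$, (6) gives

$$
\int_{|k|\le R}\frac{dk}{m-c}\lesssim\int_0^R\!\!\int_0^{\pi/2}\frac{r\,d\theta\,dr}{r^2+\theta^2}\lesssim R,\qquad \sup_{|k|>R}\frac1{m-c}\lesssim R^{-2}.
$$

Since $G\le\|F\|_2^2\lesssim\varepsilon$, integrating $F=G/(m-c)$ gives $a\le C(\varepsilon R+a^2R^{-2})$. By (7), we may take $R^2=2Ca$ when $\varepsilon$ is small. This yields $a\lesssim\varepsilon^2$.

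**Uniform bounds.** Put

$$
\Phi_\varepsilon(k)=\varepsilon F(\varepsilon k_1,\varepsilon^2k_2),\qquad L_\varepsilon(k)=L(\varepsilon k_1,\varepsilon^2k_2).
$$

Then $\zeta_\varepsilon=-\int\Phi_\varepsilon e^{ik\cdot z}\,dk$, and

$$
L_\varepsilon\Phi_\varepsilon=\Phi_\varepsilon*\Phi_\varepsilon,\qquad 1\le\int\Phi_\varepsilon\lesssim1,\qquad\int L_\varepsilon\Phi_\varepsilon^2\le\frac{\varepsilon^3}{p^2}\lesssim1. \tag{11}
$$

As $\varepsilon\to0$, $L_\varepsilon\to L_0$ locally uniformly on $\{k_1\ne0\}$. The first inequality in (6) gives

$$
L_\varepsilon\gtrsim1+|k_1|^{1/2}+|k_2/k_1|.
$$

Consequently $\rho^{1/3}\lesssim L_\varepsilon$ and $\sqrt{L_0}\lesssim\rho L_\varepsilon$.

The induction (8), with step $1/3$, now bounds each $\|\rho^\sigma\Phi_\varepsilon\|_1$ uniformly in $\varepsilon$. Since $\Phi_\varepsilon\le\|\Phi_\varepsilon\|_2^2\lesssim1$, each $\|\rho^\sigma\Phi_\varepsilon\|_2$ is also uniformly bounded. The equation in (11) gives $\rho^\sigma L_\varepsilon\Phi_\varepsilon\le\|\rho^\sigma\Phi_\varepsilon\|_2^2$, and therefore

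$$
0\le\sqrt{L_0}\,\Phi_\varepsilon\le C_\sigma\rho^{-\sigma}\qquad\text{for every }\sigma. \tag{12}
$$

**The weak limit.** Pass to a subsequence of $(\varepsilon_n)$ along which $\Phi_\varepsilon\rightharpoonup\Phi$ in $L^2$. The limit also satisfies (12), and $\int\Phi\ge1$ by (11) and (12). The proof of (4) uses only evenness, weak convergence and uniformly small $L^2$ tails, so it applies to $\Phi_\varepsilon$. Testing (11) against $C_c(\{k_1\ne0\})$ therefore gives $L_0\Phi=\Phi*\Phi$. Writing $\|f\|_*^2=\int L_0|f|^2$, we obtain

$$
0<\|\Phi\|_*^2=P(\Phi)<\infty. \tag{13}
$$

**Strong convergence.** Let $p_0$ be the supremum of $P(f)/\|f\|_*^3$ over all nonzero, bounded, even $f\ge0$ with compact support in $\{k_1\ne0\}$. For such an $f$ and small $\varepsilon$, the function $f(k_1/\varepsilon,k_2/\varepsilon^2)$, normalised in $H$, has integral $O(\varepsilon^{3/2})$ and so belongs to $S$. Thus

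$$
p\ge\varepsilon^{3/2}P(f)\Big(\int L_\varepsilon f^2\Big)^{-3/2},
$$

and hence $\liminf_{\varepsilon\to0}\varepsilon^{-3/2}p\ge p_0$. Since $\sqrt{L_\varepsilon}\,\Phi_\varepsilon\rightharpoonup\sqrt{L_0}\,\Phi$ in $L^2$, (11) gives

$$
\|\Phi\|_*^2\le\liminf\int L_\varepsilon\Phi_\varepsilon^2\le\limsup\int L_\varepsilon\Phi_\varepsilon^2\le p_0^{-2}. \tag{14}
$$

In particular $p_0<\infty$. By monotone convergence $P(\Phi)\le p_0\|\Phi\|_*^3$, so (13) gives $\|\Phi\|_*\ge1/p_0$.

Equality therefore holds throughout (14), and $\sqrt{L_\varepsilon}\,\Phi_\varepsilon$ converges strongly in $L^2$. Along a further subsequence, $\Phi_\varepsilon\to\Phi$ almost everywhere. By (12) and dominated convergence,

$$
\zeta_\varepsilon\to\zeta_0:=-\int\Phi e^{ik\cdot z}\,dk
$$

in $Y$ and in every $H^\sigma$.

**The limit is a ground state.** By (13), $\zeta_0\in N_0$. Also $|\zeta_0|_Y=2\pi\|\Phi\|_*=2\pi/p_0$. If $\zeta=\int Ze^{ik\cdot z}\,dk$ is real and $Z\in C_c^\infty(\{k_1\ne0\})$, then

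$$
\Big|\int\zeta^3\Big|\le(2\pi)^2P(|Z|)\le\frac{p_0}{2\pi}|\zeta|_Y^3 .
$$

By density, the inequality between the outer terms holds for all $\zeta\in Y$. Every $\zeta\in N_0$ thus satisfies $|\zeta|_Y\ge2\pi/p_0=|\zeta_0|_Y$. Since $\mathcal T_0(\zeta)=\frac16|\zeta|_Y^2$ on $N_0$, the function $\zeta_0$ is a ground state. ∎
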